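\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\epsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Convergence of the elliptic Nekrasov partition function}
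\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The instanton partition function of a six-dimensional unitary quiver gauge theory is a power series whose coefficients are sums, over tuples of Young diagrams, of ratios of theta functions. It has small divisors for every value of the equivariant parameters $\ep_1,\ep_2$. We prove that its coefficients grow at most exponentially, up to an explicit Gaussian factor. The hypotheses are a Brjuno condition on $(\ep_1,\ep_2)$ and a condition on the Coulomb parameters, both of full measure. It follows that the generating series of the equivariant elliptic genera of instanton moduli spaces converges in every rank, and that the partition functions of ADE quivers, including those of M-strings, are entire if $\im\ep_1\im\ep_2<0$. For $U(N)$ with $2N$ flavours we show that the Gaussian factor is exact, so that the series diverges almost everywhere if $\im\ep_1\im\ep_2>0$. For $N\ge3$ and Diophantine $(\ep_1,\ep_2)$, our condition on the Coulomb parameters is also necessary for the estimate.
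\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{Overview}

Nekrasov's partition function \cite{Nekrasov,NY} is a generating series of equivariant integrals over the moduli spaces of framed sheaves on $\mathbb P^2$. It has a rational, a trigonometric and an elliptic version, which belong to gauge theories in dimensions four, five and six. The elliptic version was introduced by Hollowood--Iqbal--Vafa \cite{HIV} as the generating series of equivariant elliptic genera. Its generalizations to quivers are the partition functions of M-strings and of their orbifolds \cite{HIKLV,HKLV,GHKKLV}. They also serve as conformal blocks of elliptic Virasoro and W-algebras \cite{IKY,Nieri,KP}. All of these are defined as formal power series, and one would like to know whether they are functions.

In dimensions four and five much is known. Convergence for $SU(2)$ with $\ep_1=-\ep_2$ was proved by Its--Lisovyy--Tykhyy \cite{ILT} and Bershtein--Shchechkin \cite{BS}. Felder--M\"uller-Lennert \cite{FM} treated five-dimensional theories of any rank, and Arnaudo--Bonelli--Tanzini \cite{ABT} four-dimensional ones. The work closest to ours is that of Le Floch on four-dimensional theories with adjoint matter \cite{LF1} and on unitary quivers \cite{LF2}. In the rational and trigonometric cases the tangent weights stay away from the zeros of the denominator for an open dense set of parameters. Arithmetic conditions appear only on special loci, such as $\ep_1/\ep_2>0$ in \cite{LF1}.

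In dimension six the weights are points of an elliptic curve. Since the curve is compact, they come arbitrarily close to its origin whatever the parameters are. The same difficulty is known for non-terminating elliptic hypergeometric series in one variable, whose convergence was studied by Krotkov--Spiridonov \cite{KS}. For the elliptic genera of the Hilbert schemes of $\C^2$ there is a product formula \cite{Waelder}. Apart from these cases, we know of no earlier result on the convergence of elliptic instanton sums.

In this paper we prove a convergence theorem for all anomaly-free unitary quivers. The proof has two ingredients. The first is a bound on the number of boxes of a pair of Young diagrams that can carry a small divisor. It plays the role of the counting lemmas of Siegel \cite{Siegel} and Brjuno \cite{Brjuno} in the linearization problem. The second is that most poles of the individual terms cancel, and the remaining ones are simple. In dimension four this is familiar from Zamolodchikov's recursion \cite{Zamolodchikov,Poghossian,FL}. We prove it on the elliptic curve by localization and a transfer argument of the kind used by Bott--Taubes \cite{BT}. We then estimate the sum term by term on a small circle and apply the maximum principle.

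\subsection{Notation and conventions}

\paragraph{The theta function.}
Fix $\tau$ with $\im\tau>0$ and put $\Lambda:=\Z+\tau\Z$. Let $\theta(x)=\theta_1(x|\tau)$ be the odd Jacobi theta function. Its zeros are simple, they are the points of $\Lambda$, and for $d\in\Z$
\begin{equation}\label{eq:theta}
\theta(x+d)=(-1)^d\theta(x),\qquad
\theta(x+d\tau)=(-1)^d\,e^{-\pi i((x+d\tau)^2-x^2)/\tau}\,\theta(x).
\end{equation}
Put
\[
\|x\|:=\min\big(1,\operatorname{dist}(x,\Lambda)\big),\qquad
h(x):=|\theta(x)|\,e^{-\pi(\im x)^2/\im\tau}.
\]
Both functions are even and $\Lambda$-periodic, and $\|\cdot\|$ satisfies the triangle inequality. The ratio $h(x)/\|x\|$ lies between two positive constants that depend only on $\tau$.

\paragraph{Young diagrams.}
We identify a partition $\lambda$ with the set of boxes $(i,j)$, $1\le j\le\lambda_i$, and write $\lambda'$ for its transpose. To two partitions we attach the multiset of $|\lambda|+|\nu|$ integer vectors
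\begin{equation}\label{eq:W}
W(\lambda,\nu):=\big\{(i-\nu'_j,\ \lambda_i-j+1)\big\}_{(i,j)\in\lambda}\ \sqcup\
\big\{(\lambda'_j-i+1,\ j-\nu_i)\big\}_{(i,j)\in\nu}.
\end{equation}
For $\ep=(\ep_1,\ep_2)\in\C^2$ put $\ep_+:=\ep_1+\ep_2$ and
\[
\cN_{\lambda,\nu}(x):=\prod_{(p,q)\in W(\lambda,\nu)}\theta(x+p\ep_1+q\ep_2).
\]
Every element of $W(\lambda,\lambda)$ has the form $\pm(p,-q)$, where $p,q\ge0$ and $p+q$ is a hook length of $\lambda$. The size of the corresponding divisors is measured by
\[
\omega(L):=\min\big\{\|p\ep_1-q\ep_2\|\ :\ p,q\in\Z_{\ge0},\ 0<p+q\le L\big\}.
\]

\paragraph{Quivers.}
We fix a finite connected quiver, with loops and multiple arrows allowed, and an integer $N_u\ge1$ for each vertex $u$. We assume that the numbers
\[
F_u:=2N_u-\sum_{e:v\to u}N_v-\sum_{e:u\to v}N_v
\]
are non-negative. For a vector $k=(k_u)$ of non-negative integers put $|k|:=\sum_uk_u$ and
\begin{equation}\label{eq:cartan}
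\langle k,k\rangle:=2\sum_uk_u^2-2\sum_{e:u\to v}k_uk_v
=\sum_u\frac{F_u}{N_u}k_u^2+\sum_{e:u\to v}N_uN_v\Big(\frac{k_u}{N_u}-\frac{k_v}{N_v}\Big)^2 .
\end{equation}
If some $F_u>0$, this form is positive definite and the quiver is of type ADE. Otherwise it is positive semi-definite and the quiver is of affine type ADE. The affine case includes the \emph{Jordan quiver}, with one vertex and one loop, for which $\langle k,k\rangle=0$.

Let $\ft$ be the complex vector space with coordinates $\ep_1,\ep_2$, the \emph{Coulomb parameters} $a_{u,\alpha}$ ($1\le\alpha\le N_u$), and the \emph{masses} $m_e$ ($e$ an arrow) and $m_{u,f}$ ($1\le f\le F_u$). Each vertex has a list of $2N_u$ linear forms
\[
\fm_u:=\{m_{u,f}\}_f\ \sqcup\ \{a_{v,\beta}-m_e\}_{e:v\to u,\,\beta}\ \sqcup\ \{a_{v,\beta}+m_e+\ep_+\}_{e:u\to v,\,\beta}.
\]
Put
\[
\xi_u:=\sum_{\alpha}(2a_{u,\alpha}+\ep_+)-\sum_{\mu\in\fm_u}\mu,\qquad
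\fb:=\{t\in\ft\ :\ \xi_u(t)=0\text{ for all }u\}.
\]
The points of $\fb$ are called \emph{balanced}. The value of $F_u$ and the equations $\xi_u=0$ are the usual conditions for the cancellation of anomalies.

\subsection{The partition function and its poles}

Let $\bl=(\lambda^{u,\alpha})$ be a tuple of partitions, and let $|\bl|$ be the vector with entries $\sum_\alpha|\lambda^{u,\alpha}|$. Put
\begin{equation}\label{eq:term}
Z_\bl:=\frac{\displaystyle\prod_{e:u\to v}\ \prod_{\alpha,\beta}\cN_{\lambda^{u,\alpha},\lambda^{v,\beta}}(a_{v,\beta}-a_{u,\alpha}+m_e)\ \prod_{u,\alpha,f}\cN_{\emptyset,\lambda^{u,\alpha}}(a_{u,\alpha}-m_{u,f})}
{\displaystyle\prod_{u,\alpha,\beta}\cN_{\lambda^{u,\alpha},\lambda^{u,\beta}}(a_{u,\beta}-a_{u,\alpha})}.
\end{equation}
The \emph{elliptic Nekrasov partition function} is the formal series
\[
Z(Q):=\sum_kZ_k\prod_uQ_u^{k_u},\qquad Z_k:=\sum_{|\bl|=k}Z_\bl .
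\]
We regard $Z_k$ as a meromorphic function on $\fb$. For the Jordan quiver $\fb=\ft$, and $Z_k$ is the equivariant elliptic genus of the moduli space $M(N,k)$ of framed sheaves of rank $N$ with $c_2=k$. Linear quivers with all $N_u=1$ give the M-strings. One vertex without arrows gives the $U(N)$ theory with $2N$ flavours.

\begin{theorem}\label{thm:poles}
The function
\[
Z_k\cdot\prod_u\ \prod_{\alpha\ne\beta}\ \prod_{\substack{p,q\ge1\\ pq\le k_u}}\theta(a_{u,\alpha}-a_{u,\beta}+p\ep_1+q\ep_2)
\]
is holomorphic on the open subset of $\fb$ where $\omega(|k|)>0$.
\end{theorem}

In particular $Z_k$ has a value at many points where the terms $Z_\bl$ are infinite, for example at a general point with $a_{u,\alpha}=a_{u,\beta}$.

\subsection{Convergence}

\begin{definition}\label{def:adm}
A point $t\in\fb$ is \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}
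\item[(A1)] $\displaystyle\cB(\ep):=\sum_{j\ge0}2^{-j}\log\frac{2}{\omega(2^j)}<\infty$.
\item[(A2)] There is $B>0$ with the following property. For all $K\ge1$, all $u$ and all $\alpha\ne\beta$, the product of those numbers
\[
\|a_{u,\alpha}-a_{u,\beta}+p\ep_1+q\ep_2\|,\qquad p,q\ge1,\quad pq\le K,
\]
that are smaller than $e^{-B\sqrt K}$ is at least $e^{-BK}$.
\end{enumerate}
\end{definition}

Neither condition involves the masses. Condition (A1) is of Brjuno type, and it is compatible with $\ep_1=-\ep_2$. Condition (A2) holds, with empty products, if the displayed numbers are at least $e^{-B\sqrt{pq}}$. Almost every balanced point is admissible (Lemma~\ref{lem:measure}). Put
\[
\kappa:=\frac{\pi\,\im\ep_1\,\im\ep_2}{\im\tau}.
\]

\begin{theorem}\label{thm:bound}
For every admissible $t\in\fb$ there is a constant $C$ such that
\[
|Z_k(t)|\le C^{|k|}\,e^{\kappa\langle k,k\rangle}\qquad\text{for all }k.
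\]
For fixed $\ep$ and $a$, the constant is uniform on bounded sets of masses.
\end{theorem}

\begin{corollary}\label{cor:conv}
Let $t$ be admissible.
\begin{enumerate}
\item[(a)] For every $N\ge1$, the generating series of the equivariant elliptic genera of the spaces $M(N,k)$ has a positive radius of convergence.
\item[(b)] If $\im\ep_1\im\ep_2\le0$, then $Z(Q)$ converges in a neighbourhood of $Q=0$ for every quiver.
\item[(c)] If $\im\ep_1\im\ep_2<0$ and the quiver is of finite type ADE, then $Z(Q)$ is an entire function of $Q$.
\end{enumerate}
In each case the sum is holomorphic jointly in $Q$ and in the balanced masses.
\end{corollary}

\subsection{Lower bounds and divergence}

Our last result shows that both the sign of $\kappa$ and the arithmetic of the parameters matter. Consider the $U(N)$ theory with $2N$ flavours, so that $\langle k,k\rangle=2k^2$. Fix $\ep$ and $a$ such that
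\begin{equation}\label{eq:defined}
\omega(L)>0\quad(L\ge1),\qquad a_\alpha-a_\beta+p\ep_1+q\ep_2\notin\Lambda\quad(\alpha\ne\beta,\ p,q\ge1).
\end{equation}
By Theorem~\ref{thm:poles}, every $Z_k$ is an entire function on the affine space of balanced masses
\[
H:=\Big\{m\in\C^{2N}\ :\ \sum_fm_f=\sum_\alpha(2a_\alpha+\ep_+)\Big\}.
\]
Put $\gamma(m):=\limsup_{k\to\infty}\big(|Z_k(m)|\,e^{-2\kappa k^2}\big)^{1/k}$. By Theorem~\ref{thm:bound}, conditions (A1) and (A2) imply $\gamma<\infty$ everywhere on $H$.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:defined}.
\begin{enumerate}
\item[(a)] If $N\ge2$, then $\gamma(m)>0$ for almost all $m\in H$. For $N=1$ the same holds for almost all $\ep\in\C^2$ and for almost all $\ep\in\R^2$.
\item[(b)] Suppose that $N\ge2$ and that $\gamma<\infty$ on a set of positive measure. Then there is $c>0$ such that $\|k\ep_1\|\ge c^k$ and $\|k\ep_2\|\ge c^k$ for all $k\ge1$.
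\item[(c)] Suppose that $N\ge3$ and $\log(1/\omega(L))=O(\sqrt L)$. Then $\gamma<\infty$ on a set of positive measure if and only if \textup{(A2)} holds.
\end{enumerate}
\end{theorem}

Thus, for almost all complex parameters, the partition function of this theory is entire if $\kappa<0$ and has radius of convergence zero if $\kappa>0$. For almost all real $\ep$, and almost all $a$ and $m$, the radius is positive and finite.

We do not determine the optimal condition on $\ep$. There is a gap between (A1) and the necessary condition in (b), and resonant pairs such as $\ep_1=\ep_2$ are not covered.

\section*{Statement on the use of AI tools}

The proofs and the text of this paper were produced by an AI system (Claude, Anthropic).

\section{Moduli spaces of framed sheaves}\label{sec:moduli}

This section collects the geometry needed for Theorem~\ref{thm:poles}. Our conventions are those of \cite[\S2]{NY}.

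\subsection{Fixed points and tautological bundles}\label{sec:adhm}

The space $M(N,k)$ is the quotient by $\mathrm{GL}_k$ of the set of quadruples
\[
B_1,B_2\in\operatorname{End}(\C^k),\quad I\in\Hom(\C^N,\C^k),\quad J\in\Hom(\C^k,\C^N),\qquad [B_1,B_2]+IJ=0,
\]
which are \emph{stable}: the image of $I$ generates $\C^k$ under $B_1$ and $B_2$. It is smooth. It has a projective morphism to the affine quotient $M_0(N,k)$, which is defined in the same way without the stability condition. The torus $(\C^*)^2\times(\C^*)^N$ acts by
\[
(t_1,t_2,g)\cdot(B_1,B_2,I,J)=(t_1B_1,\ t_2B_2,\ Ig^{-1},\ t_1t_2\,gJ).
\]

For our quiver put $\fM:=\prod_uM(N_u,k_u)$ and $T:=(\C^*)^2\times\prod_u(\C^*)^{N_u}$. We identify the weights of $T$ with the integral linear forms in $\ep$ and $a$. The fixed points of $T$ on $\fM$ are isolated and are labelled by the tuples $\bl$ with $|\bl|=k$. Let $V_u$ be the tautological bundle of rank $k_u$, and let $A_u$ be the trivial framing bundle of rank $N_u$. Their characters at $\bl$ are
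\[
V_u=\sum_\alpha\sum_{(i,j)\in\lambda^{u,\alpha}}e^{a_{u,\alpha}-(i-1)\ep_1-(j-1)\ep_2},\qquad A_u=\sum_\alpha e^{a_{u,\alpha}}.
\]

For two vertices $u,v$, with primes marking the data at $v$, consider the complex
\[
\Hom(V_u,V_v)\to\Hom(V_u,V_v)^{\oplus2}\oplus\Hom(A_u,V_v)\oplus\Hom(V_u,A_v)\to\Hom(V_u,V_v)
\]
with the maps
\begin{align*}
\varphi&\mapsto(\varphi B_1-B_1'\varphi,\ \varphi B_2-B_2'\varphi,\ \varphi I,\ -J'\varphi),\\
(C_1,C_2,\iota,\jmath)&\mapsto B_1'C_2-C_2B_1+C_1B_2-B_2'C_1+\iota J+I'\jmath .
\end{align*}
The first map is injective on every fibre by stability at $u$, and the transpose of the second is injective by stability at $v$. Hence the middle cohomology is a vector bundle $E_{uv}$. It is the Ext bundle of Carlsson--Okounkov \cite{CO} in higher rank, and $E_{uu}$ is the tangent bundle of $M(N_u,k_u)$. With its natural equivariant structure, the character of $E_{uv}$ at $\bl$ is
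\begin{equation}\label{eq:ext}
\begin{split}
E_{uv}&=A_u^*V_v+e^{\ep_+}V_u^*A_v-(1-e^{\ep_1})(1-e^{\ep_2})V_u^*V_v\\
&=\sum_{\alpha,\beta}\ \sum_{(p,q)\in W(\lambda^{u,\alpha},\lambda^{v,\beta})}e^{a_{v,\beta}-a_{u,\alpha}+p\ep_1+q\ep_2}.
\end{split}
\end{equation}
The second equality holds separately for each pair of partitions, and it is the identity proved in \cite[Theorem 2.11]{NY}.

Thus the arguments of $\theta$ in the denominator of \eqref{eq:term} are the weights of $T_\bl\fM$. Those in the numerator are the weights of the bundles $E_{uv}$ and $V_u$, shifted by masses.

\subsection{Invariant functions}

\begin{lemma}\label{lem:invariants}
The coordinate ring of $M_0(N,k)$ is generated by the functions $\tr(B_1^pB_2^q)$ with $(p,q)\ne(0,0)$ and by the matrix entries of $JB_1^{p-1}B_2^{q-1}I$ with $p,q\ge1$.
\end{lemma}

\begin{proof}
By the first fundamental theorem for matrices, vectors and covectors \cite{Procesi}, the ring is generated by $\tr(w)$ and the entries of $JwI$, where $w$ runs over the words in $B_1,B_2$. The equation $[B_1,B_2]=-IJ$ gives
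\[
Jw_1[B_1,B_2]w_2I=-(Jw_1I)(Jw_2I),\qquad \tr(w_1[B_1,B_2]w_2)=-\tr(Jw_2w_1I).
\]
So the letters of a word can be reordered, modulo polynomials in generators attached to shorter words. The lemma follows by induction on the length.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $x=a_{u,\alpha}-a_{u,\beta}+p\ep_1+q\ep_2$, where $\alpha\ne\beta$ and $p,q\in\Z$. Let $T_x\subset T$ be the kernel of the character $x$, and let $Y$ be a connected component of $\fM^{T_x}$.
\begin{enumerate}
\item[(a)] If $pq\le0$, then $Y$ is compact.
\item[(b)] If $p,q\ge1$, then there is a proper equivariant map from $Y$ to the one-dimensional representation of weight $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many of the generators in Lemma~\ref{lem:invariants} define a proper equivariant map from $\fM$ to a $T$-module. The weights of this module are of two kinds. The first kind are non-zero combinations of $\ep_1$ and $\ep_2$. The second kind are the forms $a_{v,\alpha'}-a_{v,\beta'}+p'\ep_1+q'\ep_2$ with $\alpha'\ne\beta'$ and $p',q'\ge1$, and each of these occurs at most once. The closed subvariety $Y$ maps properly to the subspace fixed by $T_x$, which is the sum of the weight spaces with weights in $\Z x$. This subspace is zero in case (a). In case (b) it is zero or a line of weight $x$.
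\end{proof}

\subsection{The localization formula}

\begin{lemma}\label{lem:loc}
Let $Y$ be a smooth variety with an action of $\C^*$ that has finitely many fixed points. Let $x$ be the equivariant parameter, and let $\phi$ be a polynomial with rational coefficients in $x$ and in the equivariant Chern classes of vector bundles on $Y$. Put
\[
\mathcal I(\phi):=\sum_{y\in Y^{\C^*}}\frac{\phi|_y}{e(T_yY)}.
\]
If $Y$ is compact, then $\mathcal I(\phi)\in\Q[x]$. If $Y$ has a proper equivariant map to the line $\mathbb A^1$ of weight $x$, then $x\,\mathcal I(\phi)\in\Q[x]$.
\end{lemma}

\begin{proof}
By the localization theorem \cite{EG}, the identity
\[
\phi\cap[Y]=\sum_y\frac{\phi|_y}{e(T_yY)}\,[y]
\]
holds in the rational equivariant Chow group of $Y$ after $x$ is inverted. In the first case we push it forward to a point. In the second case we push it forward to $\mathbb A^1$. The equivariant Chow group of $\mathbb A^1$ is the free module $\Q[x]\cdot[\mathbb A^1]$, and every $[y]$ maps to $[0]=x\,[\mathbb A^1]$.
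\end{proof}

\section{The anomaly and the cancellation of poles}\label{sec:poles}

\subsection{The anomaly polynomial}

Write $Z_\bl=\prod_w\theta(w)^{n_w}$, where the $w$ are integral linear forms on $\ft$ and $n_w=\pm1$. The \emph{anomaly} of $Z_\bl$ is the quadratic form $S_\bl:=\sum_wn_ww^2$. We write $c_u(\bl)$ for the sum of the weights of $V_u$ at $\bl$.

\begin{lemma}[Anomaly]\label{lem:anomaly}
There are integral quadratic forms $R_u$ on $\ft$, independent of $k$ and $\bl$, such that for $|\bl|=k$
\[
S_\bl=\ep_1\ep_2\langle k,k\rangle+\sum_uk_uR_u+2\sum_u\xi_u\,c_u(\bl).
\]
In particular, the restriction of $S_\bl$ to $\fb$ depends only on $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext},
\[
\sum_wn_we^w=\sum_{e:u\to v}e^{m_e}E_{uv}+\sum_{u,f}e^{-m_{u,f}}V_u-\sum_uE_{uu}.
\]
Substitute the first line of \eqref{eq:ext}. For any $w$, the character $(1-e^{\ep_1})(1-e^{\ep_2})e^w$ contributes $2\ep_1\ep_2$ to the sum of squares. Hence the terms that are quadratic in the $V$'s contribute $\ep_1\ep_2\langle k,k\rangle$. The remaining terms contribute, for each weight $z$ of $V_u$,
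\[
\sum_{\mu\in\fm_u}(z-\mu)^2-\sum_\alpha\big((z-a_{u,\alpha})^2+(z-a_{u,\alpha}-\ep_+)^2\big).
\]
Since $\fm_u$ has $2N_u$ elements, this equals $2\xi_uz+R_u$ with $R_u$ independent of $z$.
\end{proof}

We shall use two consequences. First, by the definition of $h$, for $t\in\fb$ and $|\bl|=k$
\begin{equation}\label{eq:abs}
|Z_\bl(t)|=\exp\Big(\kappa\langle k,k\rangle+\frac{\pi}{\im\tau}\sum_uk_uR_u(\im t)\Big)\prod_wh\big(w(t)\big)^{n_w}.
\end{equation}
Second, let $b\in\ft$ be a vector with integer coordinates. By \eqref{eq:theta}, and since $d\equiv d^2$ modulo $2$, we have on all of $\ft$
\begin{equation}\label{eq:shift}
\begin{split}
Z_\bl(t+b)&=(-1)^{S_\bl(b)}Z_\bl(t),\\
Z_\bl(t+\tau b)&=(-1)^{S_\bl(b)}\,e^{-\pi i(S_\bl(t+\tau b)-S_\bl(t))/\tau}\,Z_\bl(t).
\end{split}
\end{equation}
By Lemma~\ref{lem:anomaly}, the parity of $S_\bl(b)$ depends on $\bl$ only through $k$.

\begin{lemma}\label{lem:indep}
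The forms $\ep_1$, $\ep_2$ and $a_{u,\alpha}-a_{u,1}$ $(\alpha\ge2)$ are linearly independent on $\fb$.
\end{lemma}

\begin{proof}
For every $\ep$, the point with $a=0$, $m_e=-\ep_+/2$ and $m_{u,f}=\ep_+/2$ is balanced. The forms $\xi_u$ depend on $a$ only through the sums $\sum_\alpha a_{v,\alpha}$. So the differences of the Coulomb parameters at each vertex can then be changed at will.
\end{proof}

In particular no denominator in \eqref{eq:term} vanishes identically on $\fb$.

\subsection{Proof of Theorem \ref{thm:poles}}

\emph{Step 1: the possible poles.}
Where $\omega(|k|)>0$, the factors with $\alpha=\beta$ in the denominator of \eqref{eq:term} do not vanish. So the poles of $Z_k$ lie on hyperplanes $\{x=\ell\}\subset\fb$, where $\ell\in\Lambda$,
\[
x=a_{u,\alpha}-a_{u,\beta}+p\ep_1+q\ep_2,\qquad\alpha\ne\beta,
\]
and $x$ or $-x$ is a tangent weight at some $\bl$. If $pq>0$, we choose the sign so that $p,q\ge1$.

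In that case $pq\le k_u$. Indeed, suppose that both coordinates of a vector in \eqref{eq:W} have the same sign. If it comes from $(i,j)\in\lambda$, their absolute values are at most $i$ and $\lambda_i$, and $i\lambda_i\le|\lambda|$. If it comes from $(i,j)\in\nu$, they are at most $i$ and $\nu_i$.

It therefore suffices to prove the following. Near a general point $t_0$ of $\{x=\ell\}$, the function $Z_k$ is holomorphic if $pq\le0$, and $(x-\ell)Z_k$ is holomorphic if $p,q\ge1$. By Lemma~\ref{lem:indep}, we may assume that no tangent weight other than $\pm x$ takes a value in $\Lambda$ at $t_0$.

\emph{Step 2: transfer to $\ell=0$.}
Let $b\in\ft$ be the coordinate vector of $a_{u,\alpha}$, and write $\ell=r+s\tau$ with $r,s\in\Z$. For $t\in\fb$ put
\[
t'':=t-s\tau b,\qquad t':=t''-rb .
\]
Then $\xi_v(t)=0$ and $\xi_v(t'')=\tau l_v$, where $l_v:=-s\,\xi_v(b)\in\Z$. By \eqref{eq:shift} and Lemma~\ref{lem:anomaly},
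\[
Z_\bl(t)=g(t)\,\exp\Big(2\pi i\sum_vl_v\,c_v(\bl)(t'')\Big)\,Z_\bl(t'),
\]
where $g$ is entire and does not depend on $\bl$. The forms $c_v(\bl)$ are integral, so $t''$ can be replaced by $t'$ in the exponential. Hence
\[
Z_k(t)=g(t)\,\widetilde Z(t'),\qquad
\widetilde Z:=\sum_{|\bl|=k}\widetilde Z_\bl,\qquad
\widetilde Z_\bl:=e^{2\pi i\sum_vl_vc_v(\bl)}Z_\bl .
\]
Here $\widetilde Z$ is a meromorphic function on $\ft$, and $x(t')=x(t)-\ell$. At the point $t_0':=t_0-\ell b$ we have $x=0$, and no tangent weight other than $\pm x$ takes a value in $\Lambda$. It remains to prove that $\widetilde Z$, respectively $x\widetilde Z$, is holomorphic near $t_0'$ in $\ft$.

\emph{Step 3: localization.}
Split $T=T_x\times\C^*$, where $\C^*$ is the factor of $T$ that corresponds to $a_{u,\alpha}$. On $\ft$ we use the coordinates $(y,x)$, where $y$ consists of all the old coordinates except $a_{u,\alpha}$. Every weight can be written uniquely as $w_0(y)+dx$. Here $w_0$ is its $T_x$-weight and $d$ is its $\C^*$-weight.

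Let $Y$ be a component of $\fM^{T_x}$ that contains some $\bl$. It is smooth, and its $\C^*$-fixed points are the $\bl\in Y$. On $Y$, each of the bundles $E_{vv'}$ and $V_v$ splits into subbundles on which $T_x$ acts with a single weight $w_0$. Let $z_1,z_2,\dots$ denote the $\C^*$-equivariant Chern roots of such a subbundle. We form the product $\Phi$ of the following classes:
\begin{itemize}
\item $\prod_j\theta(w_0+z_j)$, with $w_0$ shifted by the appropriate mass, for each summand that occurs in the numerator of \eqref{eq:term};
\item $\prod_j\theta(w_0+z_j)^{-1}$ for each summand of the normal bundle of $Y$;
\item $\prod_jz_j/\theta(z_j)$ for the tangent bundle of $Y$;
\item $\prod_je^{2\pi il_v(w_0+z_j)}$ for each summand of each $V_v$.
\end{itemize}
For the normal bundle we have $w_0(t_0')\notin\Lambda$. Hence $\Phi$ is a formal power series in equivariant Chern classes, with coefficients holomorphic in $y$ near $t_0'$.

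The restriction $\Phi|_\bl$ is the Taylor series in $x$ of $\widetilde Z_\bl\,e(T_\bl Y)$. So the Laurent series in $x$ of $\sum_{\bl\in Y}\widetilde Z_\bl$ is $\mathcal I(\Phi)$, computed degree by degree. By Lemmas~\ref{lem:proper} and~\ref{lem:loc}, it contains no negative power of $x$ if $pq\le0$, and no power below $x^{-1}$ if $p,q\ge1$. Summing over $Y$ completes the proof.\qed

\section{Small divisors on Young diagrams}\label{sec:small}

\subsection{The counting lemma}

\begin{lemma}[Counting small divisors]\label{lem:count}
Let $\lambda,\nu$ be partitions and $K:=|\lambda|+|\nu|$. Let $x\in\C$, $L\ge1$ and $0<\delta\le\omega(L)/2$. Let $n$ be the number of $(p,q)\in W(\lambda,\nu)$, counted with multiplicity, such that $\|x+p\ep_1+q\ep_2\|<\delta$.
\begin{enumerate}
\item[(a)] We have $n\le4\sqrt K+6K/L$.
\item[(b)] If $\lambda=\nu$ and $x=0$, then $n\le12K/L$.
\end{enumerate}
\end{lemma}

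\begin{proof}
The second half of \eqref{eq:W} is obtained from the first half of $W(\nu,\lambda)$ by the map $(p,q)\mapsto(1-p,1-q)$. This map changes differences of vectors only by a sign, and the proof of (a) uses only differences. So we count in the first half and double the result. Call a box $(i,j)\in\lambda$ \emph{marked} if its vector $(i-\nu'_j,\lambda_i-j+1)$ satisfies the inequality in the statement.

(a) \emph{Boxes on or above the diagonal.} Let $(i,j)$ and $(i,j')$ be marked, with $i\le j<j'$. Their vectors differ by $\pm(p,-q)$, where $p=\nu'_j-\nu'_{j'}\ge0$ and $q=j'-j>0$. We have $\|p\ep_1-q\ep_2\|<2\delta\le\omega(L)$, and therefore
\[
(j'-\nu'_{j'})-(j-\nu'_j)=p+q>L .
\]
For $i\le j\le\lambda_i$, the number $j-\nu'_j$ lies in the interval $[-\nu'_i,\lambda_i]$. Hence row $i$ contains at most
\begin{equation}\label{eq:row}
1+(\lambda_i+\nu'_i)/L
\end{equation}
marked boxes with $j\ge i$. Only rows with $(i,i)\in\lambda$ contain such boxes, and there are at most $\sqrt K$ of these rows. The total is at most $\sqrt K+K/L$.

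\emph{Boxes below the diagonal.} Let $(i,j)$ and $(i',j)$ be marked, with $j<i<i'$. Their vectors differ by $\pm(i'-i,\lambda_{i'}-\lambda_i)$. As before, $(i'-\lambda_{i'})-(i-\lambda_i)>L$. For $j<i\le\lambda'_j$, the number $i-\lambda_i$ lies in $[-\lambda_j,\lambda'_j]$. Hence column $j$ contains at most
\begin{equation}\label{eq:col}
1+(\lambda_j+\lambda'_j)/L
\end{equation}
marked boxes with $i>j$. At most $\sqrt K$ columns contain such boxes, so the total is at most $\sqrt K+2K/L$. Adding the two totals and doubling gives (a).

(b) In both halves of $W(\lambda,\lambda)$, the vector of a box is $\pm(p,-q)$, where $p+q$ is the hook length of the box. So every box that is counted has hook length greater than $L$. The hook length of $(i,j)$ is at most $\lambda_i+\lambda'_i$ if $j\ge i$, and at most $\lambda_j+\lambda'_j$ if $i>j$. Thus, in every row or column that contributes, the term $1$ in \eqref{eq:row} or \eqref{eq:col} is smaller than the other term. Each half therefore contributes at most $2(K/L+2K/L)$.
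\end{proof}

\subsection{Products of small divisors}

\begin{proposition}\label{prop:product}
Suppose that $\cB=\cB(\ep)$ is finite. Let $\lambda,\nu$ be partitions and $K:=|\lambda|+|\nu|$.
\begin{enumerate}
\item[(a)] Let $x\in\C$ and $D\ge0$. If $\|x+p\ep_1+q\ep_2\|\ge e^{-D}$ for all $(p,q)\in W(\lambda,\nu)$, then
\[
\prod_{(p,q)\in W(\lambda,\nu)}\|x+p\ep_1+q\ep_2\|\ \ge\ \exp\big(-12\cB K-4D\sqrt K\big).
\]
\item[(b)] If $\lambda=\nu$, then $\prod_{(p,q)\in W(\lambda,\lambda)}\|p\ep_1+q\ep_2\|\ge\exp(-24\cB K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n(s)$ be the number of factors that are smaller than $e^{-s}$. All factors are at most $1$, so the logarithm of the product is $-\int_0^\infty n(s)\,ds$. Put $s_j:=\log(2/\omega(2^j))$. This sequence is non-decreasing, and $\sum_j2^{-j}s_j=\cB$. It tends to infinity, because $\C/\Lambda$ is compact.

For $s\le s_0$ we use $n(s)\le K$. For $s_j\le s\le s_{j+1}$ we apply Lemma~\ref{lem:count} with $L=2^j$ and $\delta=e^{-s}$. In case (a) we also have $n(s)=0$ for $s\ge D$. Hence
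\[
\int_0^\infty n(s)\,ds\le4D\sqrt K+Ks_0+6K\sum_{j\ge0}2^{-j}s_{j+1}\le4D\sqrt K+12\cB K .
\]
In case (b) the first term is absent and $6$ is replaced by $12$.
\end{proof}

\subsection{Admissible points}

\begin{lemma}\label{lem:measure}
\begin{enumerate}
\item[(a)] Condition \textup{(A1)} holds for almost every $\ep$ in each of the spaces $\C^2$, $\R^2$ and $\{\ep_1=-\ep_2\}$.
\item[(b)] For every $\ep$, condition \textup{(A2)} holds for almost all values of the differences $a_{u,\alpha}-a_{u,1}$. For almost every $\ep\in\C^2$ it also holds when all these differences vanish.
\item[(c)] Almost every point of $\fb$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In a bounded part of any of the three spaces in (a), the set where $\|p\ep_1-q\ep_2\|<\delta$ has measure $O(\delta)$, uniformly in $p,q\ge0$ with $p+q>0$. By the Borel--Cantelli lemma, almost every $\ep$ satisfies $\omega(L)\ge cL^{-3}$ for some $c>0$. This proves (a).

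In the same way, for fixed $\ep$ and almost every $x\in\C$ there is $c>0$ with
\[
\|x+p\ep_1+q\ep_2\|\ge c\,(pq)^{-2}\qquad(p,q\ge1).
\]
The same holds for $x=0$ and almost every $\ep$. For large $B$ the products in (A2) are then empty, which proves (b). Part (c) follows from Lemma~\ref{lem:indep} and Fubini's theorem.
\end{proof}

\section{Analyticity of the partition function}\label{sec:analytic}

Throughout this section $K:=|k|\ge1$. The letters $C$ and $c$ denote positive constants that do not depend on $k$ or $\bl$ and may change from line to line.

\subsection{The termwise estimate}

Call $a_{u,\alpha}-a_{u,\beta}+p\ep_1+q\ep_2$ an \emph{off-diagonal form of size $K$} if $\alpha\ne\beta$ and $|p|,|q|\le K$. There are $O(K^2)$ such forms. They include all arguments of $\theta$ with $\alpha\neq\beta$ in the denominators of the terms $Z_\bl$ with $|\bl|=k$.

\begin{lemma}\label{lem:termwise}
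Fix $\ep$ satisfying \textup{(A1)}, a number $D_0>0$, and a bounded set of points of $\fb$ with this value of $\ep$. There is a constant $C$ with the following property. If $t$ lies in the bounded set and $\|w(t)\|\ge e^{-D_0\sqrt K}$ for all off-diagonal forms $w$ of size $K$, then
\[
\sum_{|\bl|=k}|Z_\bl(t)|\le C^Ke^{\kappa\langle k,k\rangle}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:abs}. The sum $\sum_uk_uR_u(\im t)$ is $O(K)$. There are $O(K)$ factors $h(w)$, and each is comparable to $\|w\|\le1$. So the numerator is at most $C^K$. In the denominator we apply Proposition~\ref{prop:product}(b) to the factors with $\alpha=\beta$, and Proposition~\ref{prop:product}(a) with $D=D_0\sqrt K$ to those with $\alpha\ne\beta$. This shows that the denominator is at least $c^K$. Finally, there are at most $C^K$ tuples $\bl$ with $|\bl|=k$.
\end{proof}

\begin{remark}
For almost every $t$ the hypothesis of Lemma~\ref{lem:termwise} holds for all $K$, by the Borel--Cantelli lemma. At such points the series in Corollary~\ref{cor:conv} converge absolutely as sums over $\bl$. At a general admissible point individual terms may be infinite, and we need the cancellations of Theorem~\ref{thm:poles}.
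\end{remark}

\subsection{The maximum principle}

\paragraph{Proof of Theorem~\ref{thm:bound}.}
\emph{Step 1: a line through $t$.} Define $t(\zeta)$, for $\zeta\in\C$, by
\[
a_{u,\alpha}(\zeta):=a_{u,\alpha}+\Big(\alpha-\frac{N_u+1}2\Big)\zeta,
\]
leaving $\ep$ and the masses unchanged. The sums $\sum_\alpha a_{u,\alpha}$ are preserved, so $t(\zeta)\in\fb$. For an off-diagonal form $w$ we have $w(t(\zeta))=w(t)+d_w\zeta$, where $d_w$ is an integer with $1\le|d_w|\le N_*:=\max_uN_u$.

Let $\ell_0$ be the length of a shortest non-zero vector of $\Lambda$, and let $B$ be as in (A2). Put
\[
\eta:=\tfrac14\min(1,\ell_0)\,e^{-B\sqrt K},\qquad\rho:=\frac{\eta}{2N_*}.
\]
Call an off-diagonal form $w$ of size $K$ \emph{small} if $\|w(t)\|<\eta$. If $w$ is not small, then $\|w(t(\zeta))\|\ge\eta/2$ for $|\zeta|\le\rho$. If $w$ is small, let $\ell_w\in\Lambda$ be the point nearest to $w(t)$, and put $\zeta_w:=(\ell_w-w(t))/d_w$. Then
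\begin{equation}\label{eq:small}
\|w(t(\zeta))\|=|w(t(\zeta))-\ell_w|=|d_w|\,|\zeta-\zeta_w|<1\qquad(|\zeta|\le\rho).
\end{equation}

\emph{Step 2: a good circle.} Let $n\ge1$ be an upper bound for the number of small forms, with $n=O(K^2)$. The intervals of radius $\rho/(8n)$ around the numbers $|\zeta_w|$ have total length at most $\rho/4$. Choose $r\in[\rho/2,\rho]$ outside all of them. On the circle $|\zeta|=r$, every off-diagonal form of size $K$ satisfies
\[
\|w(t(\zeta))\|\ge\frac{\rho}{8n}\ge e^{-D_0\sqrt K},
\]
where $D_0$ does not depend on $k$. By Lemma~\ref{lem:termwise},
\begin{equation}\label{eq:circle}
|Z_k(t(\zeta))|\le C^Ke^{\kappa\langle k,k\rangle}\qquad(|\zeta|=r).
\end{equation}

\emph{Step 3: the centre.} Let $X$ be the set of small forms $a_{u,\alpha}-a_{u,\beta}+p\ep_1+q\ep_2$ with $p,q\ge1$ and $pq\le k_u$. By Theorem~\ref{thm:poles}, the function
\[
Z_k(t(\zeta))\prod_{w\in X}\big(w(t(\zeta))-\ell_w\big)
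\]
is holomorphic on the disc $|\zeta|\le\rho$. By \eqref{eq:small}, \eqref{eq:circle} and the maximum principle,
\[
|Z_k(t)|\prod_{w\in X}\|w(t)\|\le C^Ke^{\kappa\langle k,k\rangle}.
\]
Since $\eta<e^{-B\sqrt K}$, condition (A2) shows that the factors with given $(u,\alpha,\beta)$ have product at least $e^{-BK}$. This proves the estimate. The masses enter the constants only through the bounded set in Lemma~\ref{lem:termwise}.\qed

\paragraph{Proof of Corollary~\ref{cor:conv}.}
In case (a) we have $\langle k,k\rangle=0$. In case (b) we have $\kappa\langle k,k\rangle\le0$ by \eqref{eq:cartan}. In case (c) we have $\kappa\langle k,k\rangle\le-c|k|^2$, again by \eqref{eq:cartan}. So Theorem~\ref{thm:bound} gives the convergence. For fixed $\ep$ and $a$, each $Z_k$ is holomorphic in the masses by Theorem~\ref{thm:poles}, and the convergence is locally uniform.\qed

\subsection{Lower bounds}

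We now consider one vertex without arrows and assume \eqref{eq:defined}. Let $R$ be the quadratic form of Lemma~\ref{lem:anomaly}, and put
\[
f_k(m):=|Z_k(m)|\exp\Big(-2\kappa k^2-\frac{\pi k}{\im\tau}R(\im t)\Big),\qquad t=(\ep,a,m),\quad m\in H.
\]
Under the lattice $\Gamma:=\{m\in\Lambda^{2N}:\sum_fm_f=0\}$, all the terms $Z_\bl$ with $|\bl|=k$ are multiplied by the same factor, by \eqref{eq:shift} and Lemma~\ref{lem:anomaly}. Together with \eqref{eq:abs}, this shows that $f_k$ is $\Gamma$-periodic for general $a$. By continuity it is $\Gamma$-periodic whenever \eqref{eq:defined} holds. Put $M_k:=\max_Hf_k$.

\begin{lemma}\label{lem:max}
There is $c>0$ such that the following hold for all $k,p,q\ge1$.
\begin{enumerate}
\item[(a)] If $N=1$, then $M_k\ge c^k\prod_{i=1}^k\|i\ep_1+2\ep_2\|$.
\item[(b)] If $N\ge2$, then $M_k\ge c^k/\|k\ep_1\|$ and $M_k\ge c^k/\|k\ep_2\|$.
\item[(c)] If $N\ge3$ and $\alpha\ne\beta$, then $M_{pq}\ge c^{pq}\prod_{i=1}^p\prod_{j=1}^q\|a_\beta-a_\alpha+i\ep_1+j\ep_2\|^{-1}$.
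\end{enumerate}
\end{lemma}

\begin{proof}
We choose masses for which only one term of $Z_k$ survives. Let $k=pq$, let $\Pi$ be the rectangular diagram $\{1\le i\le p,\ 1\le j\le q\}$, and put
\[
P(\mu):=\cN_{\emptyset,\Pi}(a_1-\mu)=\prod_{(i,j)\in\Pi}\theta\big(a_1-(i-1)\ep_1-(j-1)\ep_2-\mu\big).
\]
From \eqref{eq:W} we get
\[
\cN_{\Pi,\Pi}(0)=P(a_1-p\ep_1)\,P(a_1-q\ep_2),\qquad
\cN_{\Pi,\emptyset}(x)=\prod_{(i,j)\in\Pi}\theta(x+i\ep_1+j\ep_2).
\]
Hence the term of $\bl=(\Pi,\emptyset,\dots,\emptyset)$ is
\begin{equation}\label{eq:rect}
Z_\bl=\frac{\prod_{f=1}^{2N}P(m_f)}{P(a_1-p\ep_1)\,P(a_1-q\ep_2)\prod_{\beta\ge2}P(a_\beta)\,\cN_{\Pi,\emptyset}(a_\beta-a_1)}.
\end{equation}

Suppose for the moment that $a$ is general, so that no denominator vanishes. Set $m_\beta=a_\beta$ for $2\le\beta\le N$. This kills all terms in which some $\lambda^\beta$ with $\beta\ge2$ is non-empty. Set $m_1=a_1-q\ep_2$. This kills all terms with $(1,q+1)\in\lambda^1$. If $q=1$, only the term \eqref{eq:rect} remains, and
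\begin{equation}\label{eq:column}
Z_k=\frac{\prod_{f>N}P(m_f)}{\prod_{i=1}^k\theta(i\ep_1)\ \prod_{\beta\ge2}\cN_{\Pi,\emptyset}(a_\beta-a_1)}.
\end{equation}
For arbitrary $q$ and $N\ge3$, set in addition $m_{N+1}=a_1-p\ep_1$. This kills all terms with $(p+1,1)\in\lambda^1$. Again only \eqref{eq:rect} remains, and
\begin{equation}\label{eq:rectangle}
Z_{pq}=\frac{\prod_{f>N+1}P(m_f)}{\prod_{\beta\ge2}\cN_{\Pi,\emptyset}(a_\beta-a_1)}.
\end{equation}
By \eqref{eq:abs}, the value of $f_k$ is obtained from \eqref{eq:column} or \eqref{eq:rectangle} by replacing every $\theta$ with $h$. By Theorem~\ref{thm:poles} and continuity, these formulas remain true for all $a$ satisfying \eqref{eq:defined}.

For $N=1$ the balancing condition forces $m_2=a_1+\ep_1+2\ep_2$. Then $P(m_2)=\pm\prod_{i=1}^k\theta(i\ep_1+2\ep_2)$, and \eqref{eq:column} gives (a).

In \eqref{eq:column} with $N\ge2$, and in \eqref{eq:rectangle} with $N\ge3$, at least two masses are still free, subject only to a prescribed sum. Choose all but one of them independently and uniformly in a fundamental domain of $\Lambda$. Then each of them, including the last, is uniformly distributed modulo $\Lambda$. Since $\log h$ is integrable, the logarithm of the numerator of $f_k$ has mean at least $-Ck$. So the numerator is at least $c^k$ for some choice of the masses. Each factor $h(w)$ of the denominator is at most $C\|w\|\le C$. This gives (b) for $\ep_1$ and (c) for $\alpha=1$. The remaining cases follow by exchanging the roles of rows and columns, and by permuting the $a_\alpha$.
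\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
The numbers $\gamma(m)$ and $\limsup_kf_k(m)^{1/k}$ differ by a positive finite factor. We apply Proposition~\ref{prop:mean} to the functions $f_k$ on $H/\Gamma$.

(a) It suffices to show that $M_k\ge c^k$. For $N\ge2$ this follows from Lemma~\ref{lem:max}(b). Let $N=1$. Almost every $\ep$, in $\C^2$ or in $\R^2$, satisfies (A1) and $\|i\ep_1+2\ep_2\|\ge c\,i^{-2}$ for all $i\ge1$. Apply Proposition~\ref{prop:product}(a) with $\lambda=(1^k)$, $\nu=\emptyset$, $x=\ep_2$ and $D=O(\log2k)$. It shows that the product in Lemma~\ref{lem:max}(a) is at least $c^k$.

(b) By Proposition~\ref{prop:mean}(b) we have $M_k\le C^k$. Now use Lemma~\ref{lem:max}(b).

(c) The hypothesis on $\omega$ implies (A1). So (A2) implies $\gamma<\infty$, by Theorem~\ref{thm:bound}.

Conversely, suppose that $\gamma<\infty$ on a set of positive measure. Then $M_k\le C^k$. By Lemma~\ref{lem:max}(c), there is $B_0>0$ such that for every $x=a_\alpha-a_\beta$ with $\alpha\neq\beta$
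\begin{equation}\label{eq:pochhammer}
\prod_{i=1}^p\prod_{j=1}^q\|x+i\ep_1+j\ep_2\|\ge e^{-B_0pq}\qquad(p,q\ge1).
\end{equation}
Choose $B\ge B_0$ such that $2e^{-B\sqrt K}\le\omega(2K)$ for all $K\ge1$. Consider the pairs $(p,q)$ with $p,q\ge1$, $pq\le K$ and $\|x+p\ep_1+q\ep_2\|<e^{-B\sqrt K}$. Two distinct such pairs satisfy
\[
\|(p-p')\ep_1+(q-q')\ep_2\|<\omega(2K),\qquad|p-p'|+|q-q'|\le2K .
\]
By the definition of $\omega$, this forces $(p-p')(q-q')>0$. So these pairs, if there are any, form a chain, and they all lie in the rectangle determined by the largest one. This rectangle has area at most $K$, and all factors in \eqref{eq:pochhammer} are at most $1$. Hence the product over the chain is at least $e^{-B_0K}\ge e^{-BK}$, which is (A2).\qed

\begin{remark}
For any quiver, and any vertex $u$ without a loop, setting $Q_v=0$ for $v\ne u$ turns $Z(Q)$ into the partition function of $U(N_u)$ with the $2N_u$ masses $\fm_u$, up to the sign of $Q_u$. So Theorem~\ref{thm:lower} also gives divergence for every quiver in which these masses are constrained only by $\xi_u=0$. This is the case for linear quivers with equal ranks. There the other equations $\xi_v=0$ can be solved one after another, moving away from $u$.
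\end{remark}

\appendix

\section{A mean value inequality for theta functions}

The following standard consequence of subharmonicity lets us pass from one value of the masses to almost all values.

\begin{proposition}\label{prop:mean}
Let $\Gamma\subset\C^n$ be a cocompact lattice, and let $\psi:\C^n\to\R$ be a real polynomial of degree at most $2$. For $k\ge1$ let $g_k\not\equiv0$ be an entire function such that $f_k:=|g_k|e^{-k\psi}$ is $\Gamma$-periodic, and put $M_k:=\max f_k$.
\begin{enumerate}
\item[(a)] If $M_k\ge c^k$ for some $c>0$ and all $k$, then $\limsup_kf_k^{1/k}>0$ almost everywhere.
\item[(b)] If $\limsup_kf_k^{1/k}<\infty$ on a set of positive measure, then $M_k\le C^k$ for some $C$ and all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $r$ such that every ball of radius $r$ contains a fundamental domain of $\Gamma$. The mean of $\psi$ over such a ball differs from its value at the centre by a constant $C_0$, which does not depend on the centre. Take a ball centred at a maximum of $f_k$. Since $\log|g_k|$ is subharmonic, the mean of $\log f_k$ over this ball is at least $\log M_k-C_0k$. The function $\log(M_k/f_k)$ is non-negative, so
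\begin{equation}\label{eq:mean}
\int_{\C^n/\Gamma}\frac1k\log\frac{M_k}{f_k}\le C_1,
\end{equation}
with $C_1$ independent of $k$.

(a) Suppose that $f_k^{1/k}\to0$ on a set of positive measure. Then the integrand in \eqref{eq:mean} tends to infinity on this set, which contradicts Fatou's lemma.

(b) There are a constant $C_2$ and a set $G\subset\C^n/\Gamma$ of positive measure such that $f_k\le C_2^k$ on $G$ for all $k$. Restricting the integral \eqref{eq:mean} to $G$ gives
\[
\frac1k\log M_k\le\log C_2+\frac{C_1}{\operatorname{vol}(G)}.\qedhere
\]
\end{proof}

\end{document}
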